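\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\torso}{\mathsf{torso}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\parent}{\mathsf{parent}}

\title{Enumeration of potential maximal cliques\\ with polynomial delay and polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A potential maximal clique (PMC) of a graph $G$ is a vertex set that becomes a maximal clique in some minimal triangulation of $G$. Listing the set $\Pi_G$ of all PMCs is the expensive step of the Bouchitté--Todinca approach to treewidth and minimum fill-in. Bergé, Limouzy and Schivre recently obtained the first output-linear algorithm for this task. On a connected graph with $n$ vertices and $m$ edges it takes time $O(n^4m|\Pi_G|)$, but it needs exponential space and may wait exponentially long for its first output. They asked whether polynomial delay is possible, and whether output-linear time is possible in polynomial space.

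We answer both questions with one algorithm, which lists the PMCs with delay $O(n^2m)$ in space $O(n^2)$. The total time thus also drops by a factor $n^2$. A variant uses linear space and has delay $O(nm^2)$. In contrast, the PMCs containing a given minimal separator cannot be listed in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Bouchitté and Todinca~\cite{BT01,BT02} showed that an optimal tree decomposition of a graph can be assembled from a canonical family of candidate bags, its potential maximal cliques. Since then, the cost of many exact algorithms has been governed by the cost of listing this family. This paper shows that the listing can be done with polynomial delay and polynomial space in every graph.

\subsection{Motivations}

Let $G$ be a connected graph with $n\ge 2$ vertices and $m$ edges. A \emph{minimal triangulation} of $G$ is a chordal graph obtained by adding an inclusion-wise minimal set of edges. A \emph{potential maximal clique} (PMC) is a maximal clique of such a graph. We write $\Pi_G$ for the set of PMCs and $\Delta_G$ for the set of minimal separators. Both can have exponential size.

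Once $\Delta_G$ and $\Pi_G$ are known, \textsc{Treewidth} and \textsc{Minimum Fill-In} can be solved in time $O(n^3|\Pi_G|)$~\cite{FKTV08}. Similar dynamic programs find large induced subgraphs of bounded treewidth~\cite{FTV15}, and PMCs underlie the polynomial algorithm for maximum weight independent set in $P_5$-free graphs~\cite{LVV14}. In implementations, producing $\Pi_G$ is the step that limits the size of the solvable instances~\cite{KBJ19}.

Three measures are relevant for a listing algorithm: its total time, its working space, and its \emph{delay}. The delay is the longest time spent before the first output, between two consecutive outputs, or after the last one. Polynomial delay implies that the total time is \emph{output-linear}, \emph{i.e.} at most $n^{O(1)}|\Pi_G|$.

\subsection{Enumeration algorithms}

The algorithm of Bouchitté and Todinca~\cite{BT02} adds the vertices of $G$ one at a time and examines pairs of minimal separators. It takes time $O(n^2m|\Delta_G|^2)$ and exponential space. Brosse, Conte, Limouzy, Punzi and Rucci~\cite{BCLPR24} reduced the space to a polynomial, with a running time that is output-polynomial but not output-linear.

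The closest work to ours is that of Bergé, Limouzy and Schivre~\cite{BLS26}. They keep the recursion on induced subgraphs, and replace the examination of pairs by a breadth-first search among PMCs. A move of this search adds the neighborhood of one vertex to a PMC and then discards some vertices. The total time is $O(n^4m|\Pi_G|)$, the best output-sensitive bound we know of. The algorithm stores all solutions, and it outputs nothing until a recursive call has been completed. Its authors leave two problems open: polynomial delay, and output-linear time in polynomial space. They also rule out the direct backtracking approach, since deciding whether a given set extends to a PMC is NP-complete.

Delay bounds were known in two restricted settings. Grigoriev, Kobayashi, Tamaki and van der Zanden~\cite{GKTZ25} obtain polynomial delay on triconnected planar graphs. Kenig~\cite{Ke26} lists the PMCs of size at most $k$ with delay $2^{O(k^3)}n^4\log n$.

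\subsection{Contributions and consequences}

Our main result settles both problems of~\cite{BLS26} and improves their running time.

\begin{restatable}{theorem}{mainResult}\label{th:main}
There is a deterministic algorithm which lists every PMC of a connected graph exactly once, with delay $O(n^2m)$ and space $O(n^2)$. A variant has delay $O(nm^2)$ and space $O(n+m)$.
\end{restatable}

For comparison, the standard test of whether \emph{one} given set is a PMC takes time $O(nm)$. A disconnected graph is handled one component at a time.

\begin{restatable}{corollary}{consequences}\label{co:main}
The set $\Pi_G$ can be listed in time $O(n^2m|\Pi_G|)$, and \textsc{Treewidth} and \textsc{Minimum Fill-In} can be solved within the same time. Moreover, the PMCs contained in a given vertex set can be listed with polynomial delay and polynomial space.
\end{restatable}

The last statement extends the polynomial algorithm of~\cite{BLS26} for \textsc{PMC Superset}, which finds one such PMC. Imposing vertices is much harder than forbidding them, even when a solution is guaranteed to exist.

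\begin{restatable}{theorem}{hardness}\label{th:hard}
Unless $\mathrm{P}=\mathrm{NP}$, no output-polynomial algorithm lists the PMCs of a graph that contain a given minimal separator $M$. This holds even if $M$ is a clique.
\end{restatable}

We now outline the proof of Theorem~\ref{th:main}. We abandon the fixed vertex order of~\cite{BT02,BCLPR24,BLS26}. A PMC $\Omega$ is read in an order that depends on $\Omega$, in which a component of $G\setminus\Omega$ is finished as soon as it is entered. From some vertex $w$ on, the \emph{pivot}, the part of $\Omega$ read so far is always a PMC of the subgraph read so far, and the rest of $\Omega$ is forced.

If $w\in\Omega$, then $\Omega$ is encoded by a minimal separator and one of its full components, with a single exception. These PMCs are the roots of a forest. If $w\notin\Omega$, we use the fact that $w$ touches at most one of the components met before it. This lets us exchange $w$ for some of its neighbors and obtain a lexicographically smaller PMC, the parent of $\Omega$. Each PMC has only $O(m)$ candidate children, and the forest can be traversed without being stored.

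Several ingredients come from earlier work. The idea of recovering a PMC from another one by adding a single neighborhood is due to~\cite{BLS26}, although we use none of their lemmas. The forced extension by one vertex is from~\cite{BT02,BCLPR24}, and the listing of roots adapts the method of Takata~\cite{Ta10}. The traversal is a reverse search~\cite{AF96} with alternating outputs~\cite{Uno03}. Lexicographic parents and solution-dependent orders are familiar from the listing of maximal subgraphs~\cite{TIAS77,CGMV19,CU19}.

\subsection{Perspectives}

We do not prove that our delay is optimal. A natural target is $O(nm)$, the cost of one PMC test. We also do not know whether delay $O(n^2m)$ is possible in linear space for all graphs, although our two bounds coincide when $m=O(n)$. Finally, the parent of a PMC may be larger than the PMC itself, so our method does not improve the bound of~\cite{Ke26} for PMCs of small size.

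\section{Preliminaries}

\subsection{General graph notations}

Graphs are finite, simple and undirected. The input graph $G=(V,E)$ is connected and $V=\{1,\dots,n\}$ with $n\ge2$, so $n=O(m)$. Space is counted in machine words.

For $U\subseteq V$, the set $N(U)$ consists of the vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. In particular $N(\emptyset)=\emptyset$. We say that $U$ \emph{dominates} $F$ if $F\subseteq N(U)$. We abbreviate $U\cup\{v\}$ to $U+v$.

\subsection{Separators, potential maximal cliques and torsos}

A component $K$ of $G\setminus X$ is \emph{full} if $N(K)=X$. A set is a \emph{minimal separator} if and only if it has at least two full components. We handle PMCs only through the following characterization.

\begin{theorem}[{\cite[Theorem 3.15]{BT01}}]\label{th:bt}
A nonempty set $\Omega\subseteq V$ is a PMC if and only if $G\setminus\Omega$ has no full component and any two nonadjacent vertices of $\Omega$ have neighbors in a common component of $G\setminus\Omega$.
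\end{theorem}

One graph search from each vertex of $\Omega$ tests these conditions in time $O(nm)$ and linear space.

For $Z\subsetneq V$, the graph $\torso(G,V\setminus Z)$ is obtained by turning $N(K)$ into a clique for every component $K$ of $G[Z]$, and then deleting $Z$. It is connected. The next lemma also appears in~\cite{Ke26}.

\begin{lemma}[PMCs of a torso]\label{le:torso}
Let $H=\torso(G,V\setminus Z)$ and $X\subseteq V\setminus Z$. Then $X$ is a PMC of $G$ if and only if $X$ is a PMC of $H$ and $X\ne N(K)$ for every component $K$ of $G[Z]$.
\end{lemma}
\begin{proof}
Two vertices of $V\setminus Z$ are joined by a path with no internal vertex in $X$ in $G$ if and only if they are in $H$. So the second condition of Theorem~\ref{th:bt} is the same in both graphs. For the same reason, the components of $G\setminus X$ not contained in $Z$ correspond bijectively to the components of $H\setminus X$, and have the same neighborhoods. The remaining components of $G\setminus X$ are the components $K$ of $G[Z]$ with $N(K)\subseteq X$.
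\end{proof}

\section{Scanning a potential maximal clique}\label{sec:scan}

This section introduces the order in which a PMC is read. The definitions are stated for $G$, and will also be applied to torsos of $G$.

\subsection{States and scans}

\begin{definition}[State]
A \emph{state} is a pair $(W,F)$ with $F\subseteq W\subseteq V$. Its \emph{components} are the components of $G[W\setminus F]$.
\begin{itemize}
\item A component is \emph{open} if it has a neighbor outside $W$, and \emph{closed} otherwise. The state is \emph{closed} if all its components are.
\item A component is \emph{full} if it dominates $F$.
\item Two distinct vertices of $F$ \emph{see each other} if they are adjacent or have neighbors in a common component. Otherwise they form a \emph{conflict}.
\item The state is \emph{good} if $F\neq\emptyset$ and it has neither a full component nor a conflict.
\end{itemize}
\end{definition}

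By Theorem~\ref{th:bt}, the state $(V,F)$ is good exactly when $F$ is a PMC. Goodness of any state can be tested in time $O(nm)$.

\begin{definition}[Scan]
Let $(W,F)$ be a state with $W\ne V$. If it has an open component, $\nxt(W,F)$ is the smallest vertex outside $W$ adjacent to some component. Otherwise, $\nxt(W,F)$ is the smallest vertex outside $W$. With $v=\nxt(W,F)$, the two \emph{successors} of $(W,F)$ are $(W+v,F)$ and $(W+v,F+v)$.

A \emph{step according to} $X\subseteq V$ moves to the second successor if $v\in X$, and to the first one otherwise. The \emph{scan} of $X$ is the sequence of states obtained from $(\emptyset,\emptyset)$ by $n$ steps according to $X$. A \emph{scan state} is a state that occurs in some scan. A \emph{phase} is the part of a scan between two consecutive closed states.
\end{definition}

The next vertex depends only on the current state, which gives the following.

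\begin{observation}\label{obs:local}
If $(W,F)$ occurs in the scan of $X$ and $Y\cap W=F$, then the scans of $X$ and $Y$ coincide up to $(W,F)$.
\end{observation}

\begin{lemma}[Shape of a scan]\label{le:shape}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Moving to a successor never increases the number of open components, except from zero to one. In particular, a scan state has at most one open component. The next vertex is adjacent to this component if it exists, and to no other.
\item A phase of the scan of $X$ reads either a single vertex of $X$, or a component $K$ of $G\setminus X$ together with its unread neighbors. In the latter case, the part of $K$ read so far is the open component until the phase ends. The components of $G\setminus X$ are read in increasing order of their smallest vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed component has no unread neighbor and stays closed. If there is an open component, the next vertex is adjacent to one, so it does not start a new component. This proves~(a).

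In a closed state of the scan of $X$, every component is a whole component of $G\setminus X$. The next phase starts with the smallest unread vertex $a$. If $a\in X$, the new state is closed again. Otherwise the component $K$ of $G\setminus X$ containing $a$ is entirely unread, so $a=\min K$. The following steps read neighbors of the part of $K$ already read, until none is left. This proves~(b).
\end{proof}

For a scan state we always denote the open component by $A$, with $A=\emptyset$ if there is none.

\subsection{Lifting and pivots}

\begin{lemma}[Lifting~\cite{BT02,BCLPR24}]\label{le:lift}
A good state $(W,F)$ with $W\ne V$ has exactly one good successor. Namely, let $v=\nxt(W,F)$ and let $K$ be the component of $(W+v,F)$ containing $v$. The good successor is $(W+v,F+v)$ if $K$ dominates $F$, and $(W+v,F)$ otherwise.
\end{lemma}
\begin{proof}
The state $(W+v,F)$ has no conflict, and its components other than $K$ are components of $(W,F)$. So it is good if and only if $K$ does not dominate $F$. The state $(W+v,F+v)$ has the same components as $(W,F)$, and none of them is full. In this state $v$ sees exactly the vertices of $F\cap N(K)$. So it is good if and only if $K$ dominates $F$.
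\end{proof}

Following good successors from a good state $(W,F)$ leads to a state $(V,\Omega)$, where $\Omega$ is a PMC with $\Omega\cap W=F$. We write $\Omega=\lift(W,F)$, or $\lift_H(W,F)$ when the underlying graph is $H$. Lifting is fast when few components are open.

\begin{lemma}[Cost of steps]\label{le:cost}
Suppose that any row of the adjacency matrix can be obtained in time $r\ge n$. Starting from a state with at most two open components, any sequence of steps according to a given set takes time $O(nr)$ and additional space $O(n)$. The same holds for $\lift$, if the state is good.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:shape}(a), there are never more than two open components. For each of them, we store the characteristic vector of its neighborhood. These vectors can be initialized in time $O(nr)$, and they give the next vertex $v$ in time $O(n)$. The neighborhood of the component $K$ of Lemma~\ref{le:lift} is obtained from the row of $v$ and at most two stored vectors. Each step therefore takes time $O(r)$.
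\end{proof}

The scan of a PMC starts in a state that is not good and ends in a good one. We single out the last transition between the two kinds.

\begin{definition}[Critical state, pivot, root]
The \emph{critical state} of a PMC $\Omega$ is the last state $(W,F)$ of its scan that is not good. Its \emph{pivot} is $w=\nxt(W,F)$. We call $\Omega$ a \emph{root} if $w\in\Omega$.
\end{definition}

\begin{lemma}\label{le:critical}
Let $(W,F)$ be a scan state that is not good and has a good successor $\sigma$. Then $\lift(\sigma)$ is the unique PMC whose critical state is $(W,F)$ and whose scan passes through $\sigma$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:local}, the scan of $\lift(\sigma)$ passes through $(W,F)$ and $\sigma$. It then follows the good states that define $\lift(\sigma)$. Uniqueness follows from Lemma~\ref{le:lift}.
\end{proof}

\section{Polynomial-delay algorithm for the enumeration of PMCs}

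We arrange $\Pi_G$ into a forest. We first list its roots, then define the parent of every other PMC, and then show how to list the children of a PMC. The last subsection assembles the algorithm.

\subsection{The roots}

\begin{definition}[Late set]
A nonempty connected set $D\subseteq V$ is \emph{late} if $G\setminus N(D)$ has a full component $K$ with $\min K<\min D$.
\end{definition}

Thus the late sets are the full components of the minimal separators, except for the first full component of each separator.

Let $D$ be late and $S=N(D)$. In the scan of $S$, let $w$ be the first vertex such that the part of $D$ read up to and including $w$ dominates $S$. Let $W$ be the set of vertices read before $w$. By Lemma~\ref{le:shape}(b), the phase of $K$ ends before the phase of $D$ starts. Hence $S\subseteq W$, and the state just before $w$ is $(W,S)$. We define
\[
\rho(D)=\lift(W+w,\,S+w).
\]

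\begin{theorem}[Description of the roots]\label{th:roots}
The map $\rho$ is well defined. It is a bijection from the late sets to the roots other than the root $\lift(\{1\},\{1\})$.
\end{theorem}
\begin{proof}
The state $(\{1\},\{1\})$ is the only good successor of $(\emptyset,\emptyset)$. So $\lift(\{1\},\{1\})$ is a root, and it is the only PMC whose critical state is $(\emptyset,\emptyset)$.

\textit{From late sets to roots.} Keep the notation above, and note that $A=D\cap W$. The state $(W,S)$ is not good, since $K$ is full. We check that $(W+w,S+w)$ is good. The vertices of $S$ see each other through $K$. The vertex $w$ sees all of them, because $A+w$ dominates $S$. The closed components are not adjacent to $w$, and $A$ does not dominate $S$ by the choice of $w$. So no component is full.

By Lemma~\ref{le:critical}, $\rho(D)$ is a root with critical state $(W,S)$ and pivot $w$. These data determine $D$, as the component of $G\setminus S$ containing $w$. Hence $\rho$ is injective.

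\textit{From roots to late sets.} Let $\Omega$ be a root with critical state $(W,S)$, $W\ne\emptyset$, and pivot $w$. Since $(W+w,S+w)$ is good, $(W,S)$ has no conflict. It therefore has a full component $K$. (If $S=\emptyset$, any component is full.) The vertex $w$ is not adjacent to $K$, as otherwise $K$ would be full in $(W+w,S+w)$. By Lemma~\ref{le:shape}(a), $K$ is closed. Hence $N(K)=S$, and $S\neq\emptyset$ because $G$ is connected.

Let $D$ be the component of $G\setminus S$ containing $w$. The closed components of $(W,S)$ are other components of $G\setminus S$, so $D\cap W=A$. Since $w$ sees all of $S$, the set $A+w$ dominates $S$, and so $N(D)=S$. The set $A$ does not dominate $S$, as otherwise it would be full in $(W+w,S+w)$.

By Observation~\ref{obs:local}, $(W,S)$ occurs in the scan of $S$. In this scan $K$ is finished before $w$ is read, so $\min K<\min D$. Thus $D$ is late, $w$ is the vertex used to define $\rho(D)$, and $\Omega=\rho(D)$ by Lemma~\ref{le:critical}.
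\end{proof}

Every minimal separator is the neighborhood of a late set, so we obtain an inequality as a by-product.

\begin{corollary}\label{co:count}
Every connected graph satisfies $|\Pi_G|\ge|\Delta_G|+1$.
\end{corollary}

We list the late sets by backtracking~\cite{RT75}, growing a connected set as in~\cite{Ta10}.

\begin{lemma}[Listing the roots]\label{le:list-roots}
The roots can be listed without repetition with delay $O(n^2m)$ and space $O(n+m)$.
\end{lemma}
\begin{proof}
Fix a vertex $a$. Consider a connected set $B$ containing $a$, and a set $S\subseteq N(B)$. An \emph{extension} of $(B,S)$ is a late set $D$ with $\min D=a$, $B\subseteq D$ and $S\subseteq N(D)$.

For a component $K$ of $G\setminus N[B]$, let $D_K$ be the component of $G\setminus N(K)$ containing $B$. Since $N(K)\subseteq N(B)$, we have $N(D_K)=N(K)$.

\textit{Claim}: $(B,S)$ has an extension if and only if some component $K$ of $G\setminus N[B]$ satisfies
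\[
\min K<a,\qquad S\subseteq N(K),\qquad \min D_K=a.
\]

If $K$ is such a component, then $D_K$ is an extension. Conversely, let $D$ be an extension, and let $K^*$ be a full component of $G\setminus N(D)$ with $\min K^*<a$. The set $K^*$ avoids $N[B]$, so it lies in a component $K$ of $G\setminus N[B]$. We have $\min K<a$ and $N(D)=N(K^*)\subseteq N[K]$. As $S\subseteq N(D)$ and $S\cap K=\emptyset$, it follows that $S\subseteq N(K)$. Finally, $D_K$ is connected, contains $a$, and avoids $N[K]\supseteq N(D)$. Hence $D_K\subseteq D$ and $\min D_K=a$. This proves the claim.

The claim gives a test in time $O(nm)$. For each $a$, we start from $(\{a\},\emptyset)$ and visit only pairs that have an extension. If $S=N(B)$, the only extension is $B$, and we output $\rho(B)$. Otherwise, let $v$ be the smallest vertex of $N(B)\setminus S$. The extensions of $(B,S)$ are partitioned into those of $(B+v,S)$ and those of $(B,S+v)$, and we branch accordingly.

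The search has depth at most $n$, so $O(n)$ tests are made between two outputs, counting those for unsuccessful values of $a$. Only the stack of decisions is stored. Computing $\rho(B)$ takes time $O(nm)$ by Lemma~\ref{le:cost}. We also output $\lift(\{1\},\{1\})$, and conclude by Theorem~\ref{th:roots}.
\end{proof}

\subsection{The parent of a PMC}

Let $(W,F)$ be a scan state and $w=\nxt(W,F)$. Let $Z$ be the union of its closed components, so that $W=Z\cup A\cup F$. We set
\[
H=\torso(G,V\setminus Z),\qquad
P=\bigl(F\cap N(w)\bigr)\setminus N(A),\qquad
T=F\setminus N(A+w).
\]
The sets $F\cap N(A)$, $P$ and $T$ partition $F$. Every edge of $H$ that is not an edge of $G$ has both ends in $F$. Two vertices of $F$ see each other in $(W,F)$ if and only if they are adjacent in $H$ or both belong to $N(A)$.

\begin{lemma}[Critical states of non-roots]\label{le:test}
The scan state $(W,F)$ is the critical state of a PMC that is not a root if and only if
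\begin{enumerate}[label=(\roman*)]
\item $T\neq\emptyset$;
\item every vertex of $T$ is adjacent in $H$ to all other vertices of $F$;
\item $(W,F)$ has a conflict.
\end{enumerate}
In this case the PMC is $\lift(W+w,F)$, and every conflict of $(W,F)$ contains a vertex of $P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:critical}, we must decide when $(W+w,F)$ is good and $(W,F)$ is not. The components of $(W+w,F)$ are $A+w$ and the closed components of $(W,F)$. Condition (i) says that $A+w$ is not full. Condition (ii) says that $(W+w,F)$ has no conflict.

If $(W+w,F)$ is good, then $F\neq\emptyset$ and $(W,F)$ has no full component. So $(W,F)$ can fail to be good only through (iii). Conversely, (iii) implies that $(W,F)$ is not good and that no closed component is full. Together with (i) and (ii), this makes $(W+w,F)$ good.

Finally, a conflict avoids $T$ by (ii), and it is not contained in $N(A)$. So it meets $P$.
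\end{proof}

The last statement is the reason for the scan order: all conflicts repaired by $w$ can be destroyed by removing neighbors of $w$.

\begin{definition}[Parent]\label{def:parent}
Let $\Omega$ be a PMC that is not a root, with critical state $(W,F)$ and pivot $w$. Let $(p,y)$ be the lexicographically first conflict with $p\in P$ and $y\in F\setminus P$. If there is none, let $(p,y)$ be the lexicographically first conflict with $p,y\in P$. We set
\[
F'=(F\setminus P)\cup\{y,w\},\qquad W'=F'\cup A\cup\{p\},\qquad
\parent(\Omega)=\lift_H(W',F').
\]
\end{definition}

\begin{theorem}[Existence of the parent]\label{th:parent}
The set $\Omega'=\parent(\Omega)$ is well defined. It is a PMC of $G$ that contains $w$ and satisfies
\begin{equation}\label{eq:sandwich}
F\setminus P\ \subseteq\ \Omega'\cap W\ \subsetneq\ F.
\end{equation}
\end{theorem}
\begin{proof}
The pair $(p,y)$ exists by Lemma~\ref{le:test}. We show that $(W',F')$ is a good state of $H$. Since $p\notin N(A)$, its components are $\{p\}$ and, if it is nonempty, $A$.

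\textit{No component is full.} The set $A$ has no neighbor in the nonempty set $T\subseteq F'$. The vertex $p$ is not adjacent in $H$ to $y\in F'$.

\textit{There is no conflict.} The set $F'\setminus\{w\}$ contains no conflict of $(W,F)$. Indeed, every such conflict meets $P$. The only possible vertex of $P$ in $F'$ is $y$, and we take $y\in P$ only if there is no conflict between $P$ and $F\setminus P$. So any two vertices of $F'\setminus\{w\}$ are adjacent in $H$ or both lie in $N(A)$.

Now consider $w$ and a vertex $u\in F'\setminus\{w\}$. If $u\in P$, they are adjacent. If $u\in N(A)$, they see each other through $A$. If $u\in T$, they see each other through $\{p\}$: the vertex $p$ is adjacent to $w$, and it is adjacent to $u$ in $H$ by Lemma~\ref{le:test}(ii).

Hence $\Omega'$ is a PMC of $H$, and it contains $F'$. No closed component of $(W,F)$ is adjacent to $w\in\Omega'$. By Lemma~\ref{le:torso}, $\Omega'$ is a PMC of $G$. It avoids $Z$, $A$ and $p$, which gives~\eqref{eq:sandwich}.
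\end{proof}

\begin{corollary}\label{co:forest}
The parent relation makes $\Pi_G$ a rooted forest, whose roots are the PMCs described in Theorem~\ref{th:roots}.
\end{corollary}
\begin{proof}
Associate with a set $X$ the binary word of length $n$ whose $i$th letter is $1$ if the $i$th vertex of its scan belongs to $X$. Let $v$ be the first vertex of the scan of $\Omega$ on which $\Omega$ and $\Omega'=\parent(\Omega)$ disagree. By~\eqref{eq:sandwich}, $v\in W$ and $v\in\Omega\setminus\Omega'$. The two scans coincide until $v$ is read. So the word of $\Omega'$ is lexicographically smaller than the word of $\Omega$, and the parent relation has no cycle.
\end{proof}

As an example, take the cycle $1,2,3,4,5$ and $\Omega=\{1,2,3\}$. The critical state is $(\{1,2,3,4\},\{1,2,3\})$. We have $w=5$, $A=\{4\}$, $P=\{1\}$ and $T=\{2\}$. The only conflict is $(p,y)=(1,3)$, and the parent is $\{2,3,5\}$.

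\subsection{The children of a PMC}

By~\eqref{eq:sandwich}, the parent differs from the child on $W$ only by missing some neighbors of $w$. Adding $N(w)$ to the parent restores them, but it also adds the neighbors of $w$ in $A$. We therefore add $N(w)$ only until the phase that starts $A$, and try every possibility for that phase. This is Algorithm~\ref{alg:children}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A PMC $\Omega'$ of $G$.}
\KwOut{The PMCs whose parent is $\Omega'$.}
\For{$w\in\Omega'$, in increasing order}{
  $X\leftarrow\Omega'\cup N(w)$\;
  \For{each phase of the scan of $X$ that reads a vertex of $N[w]$ and starts in a state $(W_0,F_0)$ with $w\notin W_0$}{
    $(W,F)\leftarrow(W_0,F_0)$\;
    \While{$\nxt(W,F)\neq w$}{
      update $(W,F)$ by one step according to $\Omega'$\;
      \lIf{$(W,F)$ is closed}{abandon this phase}
    }
    \If{$(W,F)$ satisfies conditions (i)--(iii) of Lemma~\ref{le:test}}{
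      $\Omega\leftarrow\lift(W+w,F)$\;
      \lIf{$\parent(\Omega)=\Omega'$}{report $\Omega$}
    }
  }
}
\caption{\textsc{Children}}\label{alg:children}
\end{algorithm}

\begin{theorem}[Recovery of the children]\label{th:children}
\textsc{Children}$(\Omega')$ reports every child of $\Omega'$ exactly once, and nothing else.
\end{theorem}
\begin{proof}
\textit{Soundness.} A state $(W,F)$ tested by the algorithm is reached from $(\emptyset,\emptyset)$ by moving to successors, so it is a scan state. By Lemma~\ref{le:test}, a reported set $\Omega$ is a PMC, not a root, with critical state $(W,F)$ and pivot $w$. The last test ensures that it is a child of $\Omega'$.

\textit{No repetition.} A reported PMC determines its pivot $w$. It also determines $(W_0,F_0)$, which is the last closed state of its scan up to and including the critical state. So it is reported in only one iteration.

\textit{Completeness.} Let $\Omega$ be a child of $\Omega'$, with critical state $(W,F)$ and pivot $w$. By Theorem~\ref{th:parent}, $w\in\Omega'$. Let $X=\Omega'\cup N(w)$, and let $(W_0,F_0)$ be the last closed state of the scan of $\Omega$ with $W_0\subseteq W$.

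By Lemma~\ref{le:shape}(b), $W\setminus W_0\subseteq N[A]$. Hence $P\subseteq F_0$, and~\eqref{eq:sandwich} gives
\begin{equation}\label{eq:agree}
\Omega'\cap(W\setminus W_0)=\Omega\cap(W\setminus W_0).
\end{equation}

We claim that $X\cap W_0=F_0$. On one hand, $F_0\subseteq\Omega'\cup P\subseteq X$. On the other hand, $\Omega'\cap W_0\subseteq F_0$ by~\eqref{eq:sandwich}, and $w$ has no neighbor in $W_0\setminus F_0$ because $(W_0,F_0)$ is closed. By Observation~\ref{obs:local}, $(W_0,F_0)$ therefore starts a phase of the scan of $X$.

Let $v$ be the first vertex of $N[w]$ that the scan of $\Omega$ reads after $(W_0,F_0)$. It comes no later than $w$. The vertices read between $(W_0,F_0)$ and $v$ lie in $W\setminus W_0$ and outside $N(w)$. By~\eqref{eq:agree}, the sets $X$, $\Omega'$ and $\Omega$ agree on them. So the scan of $X$ also reaches $v$ without passing through another closed state, and the algorithm examines this phase.

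By~\eqref{eq:agree}, the while loop retraces the scan of $\Omega$ from $(W_0,F_0)$ to $(W,F)$, and meets no further closed state. Both tests then succeed, and $\Omega$ is reported.
\end{proof}

\begin{lemma}[Cost of the children]\label{le:children-cost}
\textsc{Children} can be executed in time $O(n^2m)$ and space $O(n^2)$, or in time $O(nm^2)$ and space $O(n+m)$.
\end{lemma}
\begin{proof}
Fix $w$. Phases read disjoint sets of vertices, so at most $\deg(w)+1$ phases are examined. Over all $w$, this makes $O(m)$ phases.

Consider one of them. The closed components of the tested state $(W,F)$ are exactly the components of $(W_0,F_0)$. So the relevant torso $H$ is the one for $Z=W_0\setminus F_0$. Suppose that a row of the adjacency matrix of $G$ or of $H$ can be obtained in time $r\ge n$. The while loop and $\lift(W+w,F)$ take time $O(nr)$ by Lemma~\ref{le:cost}. Conditions (i)--(iii) and the pair $(p,y)$ are obtained by reading the rows of $F$, in time $O(nr)$. The critical state of $\Omega$ is already known and $(W',F')$ has at most two components, so $\parent(\Omega)=\lift_H(W',F')$ also takes time $O(nr)$. The examined phases thus cost $O(mnr)$ in total. The scans of the sets $X$ add $O(n^2r)$.

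\textit{Quadratic space.} For each $w$, we maintain the matrix of $H$ along the scan of $X$. We start from the matrix of $G$. After a phase that reads a component $K$ of $G\setminus X$ has been handled, we mark $K$ as deleted and turn $N(K)$ into a clique. Since $\sum_K|N(K)|\le m$, this costs
\[
O\Bigl(n^2+\sum_K|N(K)|^2\Bigr)=O(nm)
\]
for each $w$. With $r=O(n)$, the total time is $O(n^2m)$.

\textit{Linear space.} We store no matrix. The row of a vertex $u$ in $H$ is computed when needed, by a search from $u$ that passes only through vertices of $Z$. Then $r=O(m)$, and the total time is $O(nm^2)$.
\end{proof}

\subsection{Analysis of the algorithm}

\mainResult*
\begin{proof}
We list the roots by Lemma~\ref{le:list-roots}. Each time a root is produced, we suspend this listing and traverse the tree of that root depth-first. By Corollary~\ref{co:forest} and Theorem~\ref{th:children}, the traversals cover every PMC, and each belongs to exactly one tree.

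The traversal uses no stack. It stores the current PMC, the parity of its depth and, after a move upwards, the child it came from. To move down from $\Omega'$, we run \textsc{Children}$(\Omega')$ and take the first PMC reported. If we have just come back from a child $\Omega$, we take instead the PMC reported after $\Omega$. If there is no such PMC, we move up, or finish the tree if we are at its root.

To move up, we find the critical state of the current PMC by testing all states of its scan, in time $O(n^2m)$ and linear space. We then apply Definition~\ref{def:parent}, in time $O(nm)$ and linear space. By Lemma~\ref{le:children-cost}, every move therefore takes time $O(n^2m)$ in space $O(n^2)$, or time $O(nm^2)$ in space $O(n+m)$.

We output a PMC of even depth when we first reach it, and a PMC of odd depth when we leave it for its parent. So each PMC is output exactly once. A move produces no output only if it arrives at a node of odd depth. The following move then either reaches a new node of even depth or leaves the node for its parent, and both produce an output.

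Between two consecutive outputs, the algorithm thus makes a constant number of moves and calls to \textsc{Children}, and waits for at most one root. The same holds before the first output and after the last one. Since $n^2m=O(nm^2)$, both bounds follow.
\end{proof}

\consequences*
\begin{proof}
The first bound follows from Theorem~\ref{th:main}. The set $\Delta_G$ can be listed in time $O(n^3|\Delta_G|)$~\cite{BBC00}, and $|\Delta_G|<|\Pi_G|$ by Corollary~\ref{co:count}. Given both lists, the algorithm of~\cite{FKTV08} computes the treewidth and the minimum fill-in in time $O(n^3|\Pi_G|)$.

To list the PMCs contained in a nonempty set $U$, apply Theorem~\ref{th:main} to $\torso(G,U)$; the case $|U|=1$ is trivial. By Lemma~\ref{le:torso}, it suffices to discard the sets $N(K)$, where $K$ is a component of $G\setminus U$. There are at most $n$ of them, so the delay remains polynomial.
\end{proof}

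\section{Hardness result}

The dynamic programs of~\cite{BT01,FKTV08} group PMCs by the minimal separators they contain. One might hope to produce each group on demand, without listing all of $\Pi_G$. We show that this cannot be done in output-polynomial time. As in the reductions of~\cite{BLS26}, a truth assignment is encoded by a separator between two vertices $a$ and $b$.

\hardness*
\begin{proof}
Let $\Phi$ be a CNF formula with variables $x_1,\dots,x_k$, $k\ge1$, and nonempty clauses $c_1,\dots,c_s$.

\textbf{Construction.} Take two vertices $a,b$, and for each $i$ a path $a,\alpha_i,\beta_i,b$. The vertex $\alpha_i$ stands for the literal $x_i$, and $\beta_i$ for its negation. Let $D$ be the set of all these vertices. Add a clique $M=\{f_a,f_b,f_1,\dots,f_s\}$. Join $f_a$ to $a$, join $f_b$ to $b$, and join each $f_j$ to the literals of $c_j$. Finally, add a vertex $z$ with $N(z)=M$.

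The sets $D$ and $\{z\}$ are full components of $G\setminus M$, so $M$ is a minimal separator. For $f\in M$, let $Y_f=N(f)\cap D$. For an assignment $\sigma$, let $T_\sigma$ be the set of its false literals.

\textbf{From assignments to PMCs.} Suppose that $\sigma$ satisfies $\Phi$. The components of $G\setminus(M\cup T_\sigma)$ are $\{z\}$, the component $C_a$ of $a$, and the component $C_b$ of $b$. They have no neighbor in $T_\sigma$, $\{f_b\}$ and $\{f_a\}$ respectively, so none is full. Each vertex of $T_\sigma$ is adjacent to both $C_a$ and $C_b$. Each vertex of the clique $M$ is adjacent to at least one of them, because every clause has a true literal. By Theorem~\ref{th:bt}, $M\cup T_\sigma$ is a PMC.

\textbf{From PMCs to assignments.} Let $M\cup T$ be a PMC, with $T\cap M=\emptyset$. If $z\in T$, then $z$ sees only $M$, so $T=\{z\}$. Now suppose that $z\notin T$. If $Y_f\subseteq T$ for some $f\in M$, then $f$ sees only vertices of $M\cup Y_f$, so $T=Y_f$. These cases account for at most $s+3$ PMCs.

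In the remaining case, every $f\in M$ has a neighbor in $D\setminus T$. In particular $a,b\notin T$. The components $C_a$ and $C_b$ of $a$ and $b$ cover $D\setminus T$. They are distinct, as otherwise they would form a full component. So $T$ meets every pair $\{\alpha_i,\beta_i\}$. It cannot contain both vertices of a pair, since $\alpha_i$ would then not see $f_b$. Hence $T=T_\sigma$ for an assignment $\sigma$. Each $f_j$ has a neighbor in $D\setminus T_\sigma$, so $\sigma$ satisfies $\Phi$.

\textbf{Conclusion.} If $\Phi$ is unsatisfiable, at most $s+3$ PMCs contain $M$. An output-polynomial algorithm then stops within a fixed polynomial number of steps. Run it for that many steps. If it has not stopped, $\Phi$ is satisfiable. Otherwise, $\Phi$ is satisfiable if and only if the output contains a set $M\cup T_\sigma$ with $\sigma$ a satisfying assignment. This decides SAT in polynomial time.
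\end{proof}

\end{document}
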